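\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Sp}{\mbox{Sp}\,}

\begin{document}

\title{Kinetic theory of Bose systems with nonlinear hydrodynamic
fluctuations: transport equations without the inverse structure function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupled equations for the Wigner function of a Bose system and for the
distribution function of its number, momentum and energy modes are derived
in a form that contains no inverse structure function. For a lattice system
with $V$ sites and $M$ modes they are exact for initial states of Gibbs
type. For general quasiequilibrium initial data their error is of order
$(M/V)^{1/2}$, uniformly in time and at any positive temperature. The
structure function of the earlier theory, its inverse and the hydrodynamic
velocities are calculated in closed form in the thermodynamic limit. The
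local approximation to that theory is shown to fail for every nonzero
interaction, even at zero wave vector.
\end{abstract}

\maketitle

\section{Introduction}

Slow hydrodynamic fluctuations affect the kinetics of a quantum liquid. They
produce the long tails of correlation functions, and they become strong near
the transition to the superfluid state. A theory of these effects must follow
both the one-particle distribution function and the distribution function
$f(a;t)$ of the long-wave modes of number, momentum and energy.

For classical systems an exact equation for $f(a;t)$ was derived by Zwanzig
\cite{Zw}. Morozov \cite{Mor} extended it to noncommuting modes by means of
the Weyl rule and Zubarev's method \cite{ZMR}, and Hu \cite{Hu} obtained the
corresponding Langevin equation. In the quantum case $f$ is related to the
quasiequilibrium operator by an integral equation. Its kernel, the structure
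function $W(a,a')$, has to be inverted. It is usually written as a term
proportional to $\delta(a-a')$ plus a regular remainder, and the remainder is
dropped in the local approximation.

Hlushak and Tokarchuk \cite{HT1} coupled this equation to the kinetic equation
of a Bose system. The inverse kernel $W_{-1}$ enters all hydrodynamic forces
and velocities of their theory, and they left the calculation of $W$ and of
the velocities open. In \cite{HT2} they included an ordered exponential,
which makes $W$ depend on an unknown Lagrange multiplier, and expanded the
first approximation to $W$ in cumulants. The inverse kernel and the splitting
into singular and regular parts remain in those equations. Calculations beyond
the Gaussian approximation have been made for classical liquids \cite{YHT}.
A recent fluctuating hydrodynamics of quantum fluids \cite{Gu} starts from a
phenomenological kinetic equation, where the difficulty does not arise.

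Our aim is to remove $W_{-1}$ from the coupled equations without making the
local approximation. For this purpose we replace the Kubo ordering of the
quasiequilibrium operator by a symmetric ordering. That ordering and the
associated counting field are known from full counting statistics and the
Keldysh quasiprobability \cite{FCS}, and the cancellation behind it is that of
Strang's splitting \cite{Strang}. We also use the quantum central limit theorem
\cite{GVV} and Hermite polynomials of fluctuation operators \cite{GB}.
The new points are the projection scheme built on this ordering, its
error estimate, and the solution of the kernel problem of \cite{HT1}.

The second part of the paper treats the theory of \cite{HT1} in the
thermodynamic limit. We calculate $W$, $W_{-1}$ and the velocities, and prove
that the assumed singular part of $W$ is absent.

In the third part we construct the new nonequilibrium statistical operator
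and derive the closed equations (\ref{kin}), (\ref{fp}).

The fourth part proves the error estimate (\ref{main}), which is uniform in
time and volume and needs no decay of correlations. There we also calculate
the nonlinear velocities and obtain a second-order Fokker-Planck equation in
the thermodynamic limit.

\section{The structure function and hydrodynamic velocities of the
Kubo-ordered description in the thermodynamic limit}

We take bosons in a periodic box of volume $V$, in units where $\hbar$ and the
mass equal one:
\begin{equation}
\label{ham}
\hat H=\sum_{\bf p}\frac{p^2}{2}\hat\psi^+_{\bf p}\hat\psi_{\bf p}
+\frac1{2V}\sum_{{\bf p}_1+{\bf p}_2={\bf p}_3+{\bf p}_4}
\nu({\bf p}_1-{\bf p}_3)\,
\hat\psi^+_{{\bf p}_3}\hat\psi^+_{{\bf p}_4}\hat\psi_{{\bf p}_2}\hat\psi_{{\bf p}_1}.
\end{equation}
The function $\nu$ is real, even, continuous and rapidly decreasing. Let
$\hat a_1,\ldots,\hat a_M$ be the real and imaginary parts of the retained
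Fourier components of the number, momentum and energy densities, normalized by
$V^{-1/2}$. Let $\hat b_\mu$ be the Hermitian components of the operators
$\hat\psi^+_{{\bf p}-{\bf q}/2}\hat\psi_{{\bf p}+{\bf q}/2}$, so that their
averages $b_\mu$ form the Wigner function. The components of the interaction
energy may be added to the $\hat b_\mu$. The kinetic quasiequilibrium
operator is
\begin{equation}
\hat\varrho_0=e^{-\hat K},\qquad \hat K=\Phi+\gamma_\mu\hat b_\mu,\qquad
\Sp\hat\varrho_0=1 .
\end{equation}
Repeated indices are summed, and $\langle\ldots\rangle$ is the average with
$\hat\varrho_0$. We write $\dot{\hat X}=iL\hat X=i[\hat H,\hat X]$,
$\hat X\circ\hat Y=\frac12(\hat X\hat Y+\hat Y\hat X)$,
$\partial_j=\partial/\partial a_j$ and $\tilde F(x)=\int da\,e^{ixa}F(a)$.

The Weyl operator $\hat f(a)$ and its flux $\hat J_l(a)$ have the Fourier
transforms $e^{ix\hat a}$ and
$\int_0^1ds\,e^{isx\hat a}\dot{\hat a}_le^{i(1-s)x\hat a}$. The theory of
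\cite{HT1} is built on
\begin{eqnarray}
\hat\varrho_q&=&\int da\,da'\int_0^1d\tau\,
\hat\varrho_0^\tau\hat f(a)\hat\varrho_0^{1-\tau}\,W_{-1}(a,a')f(a'),
\label{oldq}\\
W(a,a')&=&\int_0^1d\tau\,
\Sp[\hat f(a)\hat\varrho_0^\tau\hat f(a')\hat\varrho_0^{1-\tau}],
\label{oldW}\\
v_l(a,a')&=&\int da''\int_0^1d\tau\,
\Sp[\hat J_l(a)\hat\varrho_0^\tau\hat f(a'')\hat\varrho_0^{1-\tau}]\,
W_{-1}(a'',a').
\end{eqnarray}
The kernel of \cite{HT2} reduces to (\ref{oldW}) when the hydrodynamic
multiplier is zero. In this section $M$ is fixed, and each wave vector is
either fixed or a fixed multiple of the inverse box length. All identities
are understood for moments, that is, for Taylor coefficients in the Fourier
variables. No exponentials of unbounded operators are then needed.

We use the following property of the kinetic state.

(C) \emph{If $\hat X_1,\ldots,\hat X_m$ are taken from $\hat a_j$ and
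$\dot{\hat a}_j$, the cumulants of the ordered averages
$\Sp[\hat X_1\cdots\hat X_l\hat\varrho_0^\tau\hat X_{l+1}\cdots\hat X_m\hat\varrho_0^{1-\tau}]$
are $O(V^{1-m/2})$ uniformly in $\tau\in[0,1]$. For $m=2$ they converge to
continuous functions of $\tau$.}

Let us verify (C), for any interaction strength, in the homogeneous normal
states
\begin{equation}
\label{hom}
\hat K=\Phi+\sum_{\bf p}\gamma({\bf p})\hat\psi^+_{\bf p}\hat\psi_{\bf p},
\qquad n_{\bf p}=(e^{\gamma({\bf p})}-1)^{-1},
\end{equation}
where $\gamma$ is continuous and positive and $\gamma({\bf p})/\ln p\to\infty$
as $p\to\infty$. Each $\hat X_i$ is the sum of a one-body operator with
prefactor $V^{-1/2}$ and a normally ordered two-body operator with prefactor
$V^{-3/2}$. There is no three-body term, because potential energy densities
commute. The coefficients are continuous and polynomially bounded, and the
two-body ones decrease rapidly with the momentum transfer.

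By Wick's theorem a cumulant is a finite sum over connected graphs. A graph
with $m$ vertices, $m_2$ of them two-body, has $m+m_2$ lines and $m_2+1$
independent momenta. It therefore equals $V^{1-m/2}$ times a Riemann sum.
To bound this sum, regard the trace as a circle of unit length. A line that
runs a distance $\theta\in[0,1]$ along the circle, from a creation to an
annihilation operator, carries the factor
$(1+n_{\bf p})e^{-\theta\gamma({\bf p})}$. The lines form closed loops, and
each loop winds around the circle at least once. Thus each loop has a line with
$\theta\ge1/(2m)$, whose factor decreases faster than any power of its
momentum. The other momenta of the loop differ from this one by momentum
transfers and external wave vectors. The summand is therefore bounded by a
rapidly decreasing function independent of $\tau$, and (C) follows by
dominated convergence.

Now take any state with property (C). We subtract the mean values from
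$\hat a_j$ and $\dot{\hat a}_j$. This removes from $v_l$ the term
$\langle\dot{\hat a}_l\rangle\delta(a-a')$. We then choose linear combinations
with $\langle\hat a_i\circ\hat a_j\rangle\to\delta_{ij}$, omitting those whose
variance tends to zero. Define
\begin{equation}
G_{ij}(\tau)=\lim_{V\to\infty}\Sp[\hat a_i\hat\varrho_0^\tau\hat a_j\hat\varrho_0^{1-\tau}],
\qquad
\Omega_{lj}(\tau)=\lim_{V\to\infty}\Sp[\dot{\hat a}_l\hat\varrho_0^\tau\hat a_j\hat\varrho_0^{1-\tau}].
\end{equation}
By (C), only pairings survive in the expansion of a moment in cumulants.
Inside a Weyl product they are symmetrized and give $\delta_{ij}$. Between
the two products in (\ref{oldW}) they give $G(\tau)$. Hence
\begin{equation}
\label{Wxy}
\tilde W(x,y)=\int_0^1d\tau\,
\exp\left[-\tfrac12x^2-\tfrac12y^2-xG(\tau)y\right].
\end{equation}
Let $W_G(a)=(2\pi)^{-M/2}e^{-a^2/2}$. For a symmetric tensor $u$ of rank $m$,
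define the Hermite polynomial $H_m[u]$ by linearity from
$e^{iya+y^2/2}=\sum_mi^mH_m[y^{\otimes m}]/m!$. The Fourier transform of
$W_GH_m[u]$ is $i^m(u\cdot x^{\otimes m})e^{-x^2/2}$. Multiplying
(\ref{Wxy}) by $e^{y^2/2}$ and comparing terms of degree $m$ in $y$, we find
\begin{equation}
\label{Wm}
\int da'\,W(a,a')H_m[u]=W_GH_m[B_mu],\qquad
B_m=\int_0^1d\tau\,G(\tau)^{\otimes m}.
\end{equation}

The matrices $B_m$ are positive definite. Indeed, for a complex vector $z$
put $\hat A=z_j\hat a_j$. In the eigenbasis of $\hat\varrho_0$, with
eigenvalues $w_\alpha$, the quantity $\bar zG(\tau)z$ is a limit of the sums
$\sum|A_{\alpha\beta}|^2w_\alpha^\tau w_\beta^{1-\tau}$. It is nonnegative and
logarithmically convex. If it vanished at an interior point, it would vanish
on $(0,1)$ and, by continuity, at both ends. But its two end values add up to
$2|z|^2$. Thus $G(\tau)>0$ for $0<\tau<1$, and the inverse kernel is
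\begin{equation}
\label{Winv}
\int da'\,W_{-1}(a,a')\,W_GH_m[u]=H_m[B_m^{-1}u].
\end{equation}

Replacing $\hat f(a)$ by $\hat J_l(a)$ multiplies the integrand of
(\ref{Wxy}) by $i[\bar\Omega x+\Omega(\tau)y]_l$, where
$\bar\Omega=\frac12[\Omega(0)+\Omega(1)]$. The same comparison of
coefficients gives the velocities:
\begin{eqnarray}
\label{vm}
\int da'\,v_l(a,a')\,W_GH_m[u]&=&-\bar\Omega_{lj}\partial_j\big(W_GH_m[u]\big)
+mW_GH_{m-1}[\Theta_{ml}B_m^{-1}u],\\
\Theta_{ml}&=&\int_0^1d\tau\,\Omega_{l\,\cdot}(\tau)\otimes G(\tau)^{\otimes(m-1)}.
\nonumber
\end{eqnarray}
Equations (\ref{Wm})--(\ref{vm}) determine all three kernels, including their
nonlocal parts, through two-point functions.

The local approximation amounts to $B_m=1$. We test it on the energy mode with
zero wave vector, $V^{-1/2}(\hat H-\langle\hat H\rangle)$, in a state
(\ref{hom}). Let $G_\varepsilon(\tau)$ be its two-point function. Graphs with
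two lines between the vertices do not depend on $\tau$. Graphs with four lines
give $\frac14\int\bar\nu^2F_+^{1-\tau}F_-^\tau$. Here the integral is over
$d{\bf p}_1d{\bf p}_2d{\bf p}_3/(2\pi)^9$, with
${\bf p}_4={\bf p}_1+{\bf p}_2-{\bf p}_3$, and
\begin{eqnarray*}
&\bar\nu=\nu({\bf p}_1-{\bf p}_3)+\nu({\bf p}_1-{\bf p}_4),&\\
&F_+=n_1n_2(1+n_3)(1+n_4),\qquad F_-=(1+n_1)(1+n_2)n_3n_4 .&
\end{eqnarray*}
Since $\int\bar\nu^2F_+=\int\bar\nu^2F_-$, we obtain
\begin{equation}
\label{defect}
G_\varepsilon(0)-G_\varepsilon(\tau)=\frac14\int\bar\nu^2
\left[(1-\tau)F_++\tau F_--F_+^{1-\tau}F_-^\tau\right].
\end{equation}
By the inequality between arithmetic and geometric means, this is positive for
$0<\tau<1$ unless $F_+=F_-$ wherever $\bar\nu\ne0$. The latter condition
means $\gamma_1+\gamma_2=\gamma_3+\gamma_4$, and it cannot hold if
$\nu\not\equiv0$. To see this, choose ${\bf k}\ne0$ with $\nu({\bf k})\ne0$ and
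put ${\bf p}_3={\bf p}_1-{\bf k}$. Then $\bar\nu\ne0$ for all large
$|{\bf p}_1-{\bf p}_2|$. The function
$\gamma({\bf p}+{\bf k})-\gamma({\bf p})$ would take equal values at any two
distant points, and so would be constant. Then $\gamma({\bf p}+j{\bf k})$ would
be linear in the integer $j$, whereas it tends to $+\infty$ in both directions.

Consequently $r(\tau)=G_\varepsilon(\tau)/G_\varepsilon(0)<1$ for $0<\tau<1$.
Integrate $W(a,a')$ over all variables except this energy mode. By
(\ref{Wxy}), the result is a mixture of nondegenerate two-dimensional
Gaussians with correlation coefficients $r(\tau)$. It has no $\delta$-function
term at all. Moreover, the diagonal element of $B_m$ for this mode is
$\int_0^1r(\tau)^md\tau$, which tends to zero as $m\to\infty$, so $W_{-1}$ is
unbounded. Thus \emph{the local approximation to (\ref{oldW}) fails for every
nonzero potential and every state (\ref{hom}), even at zero wave vector}.
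Obtaining equations of the classical form requires a different
quasiequilibrium operator.

\section{Kinetic equation and Fokker-Planck equation with the symmetrically
ordered quasiequilibrium operator}

We replace $\int_0^1d\tau\,\hat\varrho_0^\tau e^{iy\hat a}\hat\varrho_0^{1-\tau}$
by ${\cal S}(y)\hat\varrho_0$, where
\begin{equation}
{\cal S}(y)\hat X=e^{iy\hat a/2}\hat Xe^{iy\hat a/2},\qquad
{\cal S}(y)^{-1}={\cal S}(-y).
\end{equation}
The pairing between $x\hat a$ and $y\hat a$ then becomes
$\frac12[G(0)+G(1)]=1$. Under (C) we have, in place of (\ref{Wxy}),
\begin{equation}
\label{local}
\Sp[e^{ix\hat a}{\cal S}(y)\hat\varrho_0]\to e^{-(x+y)^2/2}.
\end{equation}
This is the Fourier transform of $W_G(a)\delta(a-a')$. The new structure
function is therefore exactly local in the limit, at any interaction strength
and any wave vectors.

To make statements at finite volume we regularize the system. Let it occupy a
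periodic lattice of $V$ sites, with a bounded number of particles per site.
The terms of $\hat H$ and the five densities have finite range and bounded
norm. The $\hat a_j$ are now fixed operators, the components of these
densities along orthonormal real Fourier functions. Their number $M$ is
arbitrary. Conservation laws are not used below.

With a statistical operator $\hat\varrho(t)$ we associate the Hermitian
operator function
\begin{equation}
\label{lift}
\hat\varrho(a;t)=\int\frac{dx}{(2\pi)^M}\,
e^{-ixa-\sigma^2x^2/2}\,{\cal S}(x)\hat\varrho(t).
\end{equation}
The resolution $\sigma>0$ may be arbitrarily small. It is needed because the
Weyl function of a finite system is singular. We have
\begin{equation}
\label{marg}
\int da\,\hat\varrho(a;t)=\hat\varrho(t),\qquad
\Sp\hat\varrho(a;t)=f(a;t),\qquad
\int da\,\Sp[\hat b_\mu\hat\varrho(a;t)]=b_\mu(t),
\end{equation}
where $f$ is the Weyl function of \cite{HT1} at resolution $\sigma$.

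The Liouville equation becomes
\begin{equation}
\label{liou}
\Big(\frac{\partial}{\partial t}+{\cal L}\Big)\hat\varrho(a;t)=0,
\end{equation}
where ${\cal L}$ acts on Fourier transforms as
${\cal L}(x)={\cal S}(x)\,iL\,{\cal S}(-x)$. Since $iL$ is a derivation,
\[
\frac{d}{ds}{\cal L}(sx)\hat X=-ix_j\,{\cal S}(sx)
\big[\dot{\hat a}_j\circ({\cal S}(-sx)\hat X)\big].
\]
Integration over $s$ gives
\begin{equation}
\label{flux}
{\cal L}=iL+\partial_j{\cal J}_j,\qquad
{\cal J}_j(x)\hat X=\int_0^1ds\,{\cal S}(sx)
\big[\dot{\hat a}_j\circ({\cal S}(-sx)\hat X)\big].
\end{equation}
We consider (\ref{liou}) for all operator functions with
$\int da\,(1+a^2)^M\|\hat X(a)\|^2<\infty$, and use the last two relations in
(\ref{marg}) to define $f$ and $b_\mu$. The operators ${\cal L}$ and
${\cal J}_j$ are bounded on this space, because ${\cal L}(x)$ and
${\cal J}_j(x)$ have bounded derivatives of all orders. Integration over $a$
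and multiplication by a bounded function of $a$ are bounded as well.

Let $\hat w(a)$ be the function (\ref{lift}) built on $\hat\varrho_0$, and let
$W(a)=\Sp\hat w(a)$. We define the conditional and quasiequilibrium operators
\begin{equation}
\label{newq}
\hat\varrho_L(a)=\frac{W(a)\hat w(a)+\eta^2\hat\varrho_0}{W(a)^2+\eta^2},
\qquad
\hat\varrho_q(a)=\hat w(a)+[f(a)-W(a)]\hat\varrho_L(a).
\end{equation}
The arbitrarily small parameter $\eta>0$ prevents division by a zero of $W$.
Since $\Sp\hat\varrho_L(a)=1$, the hydrodynamic self-consistency condition
$\Sp\hat\varrho_q(a)=f(a)$ holds identically, and there is no integral equation
to solve. For $\eta\to0$,
\begin{equation}
\label{gw}
\hat\varrho_q(a)=f(a)\hat\varrho_L(a)=g(a)\hat w(a),\qquad g(a)=f(a)/W(a).
\end{equation}
When all the operators commute, this is the classical quasiequilibrium
distribution. The operator $\int da\,g\hat w$ is positive whenever $g$ is a
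positive mixture of real exponentials, because $g=e^{\xi a}$ gives a positive
multiple of $e^{\xi\hat a/2}\hat\varrho_0e^{\xi\hat a/2}$.

It remains to fix the $\gamma_\mu$. The derivation below holds for any rule
$\gamma=\gamma[b,f]$ that is continuously differentiable along the solution.
One choice is the condition of \cite{HT1},
$\int da\,\Sp[\hat b_\mu\hat\varrho_q(a)]=b_\mu$, where it is solvable.
Another is $\langle\hat b_\mu\rangle=b_\mu$. This is the usual maximum entropy
problem, and it has a unique smooth solution whenever $\hat\varrho(t)$ is
positive definite and the $\hat b_\mu$ and the identity are linearly
independent. Adding constants to such a rule adapts it to prescribed initial
values of $\gamma_\mu$.

Following Kawasaki and Gunton \cite{KG}, we introduce
\begin{equation}
{\cal P}(t)\hat X=\hat\varrho_L(a)\,\Sp\hat X(a)
+\frac{\partial\hat\varrho_q(a)}{\partial\gamma_\mu}
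\int da'\left\{\frac{\partial\gamma_\mu}{\partial b_\nu}\Sp[\hat b_\nu\hat X(a')]
+\frac{\delta\gamma_\mu}{\delta f(a')}\Sp\hat X(a')\right\}.
\end{equation}
The chain rule gives
$\partial_t\hat\varrho_q={\cal P}\partial_t\hat\varrho=-{\cal P}{\cal L}\hat\varrho$.
Thus $\Delta=\hat\varrho-\hat\varrho_q$ obeys
$\partial_t\Delta=-(1-{\cal P}){\cal L}(\hat\varrho_q+\Delta)$. All operators
here are bounded, so the ordered exponential
\[
T(t,t')=\exp_+\left\{-\int_{t'}^tds\,[1-{\cal P}(s)]{\cal L}\right\}
\]
is a convergent series. The nonequilibrium statistical operator is
\begin{eqnarray}
\label{nso}
\hat\varrho(a;t)&=&\hat\varrho_q(a;t)-\int_0^tdt'\,\hat I(a;t,t')+T(t,0)\Delta(0),\\
\hat I(a;t,t')&=&T(t,t')[1-{\cal P}(t')]{\cal L}\hat\varrho_q(t').
\nonumber
\end{eqnarray}
By (\ref{flux}), $\partial_tb_\mu=\int da\,\Sp[\dot{\hat b}_\mu\hat\varrho]$ and
$\partial_tf=-\partial_j\Sp[{\cal J}_j\hat\varrho]$. Substituting (\ref{nso})
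with $\Delta(0)=0$, we obtain the kinetic equation
\begin{equation}
\label{kin}
\frac{\partial b_\mu}{\partial t}
-\int da\,\Sp[\dot{\hat b}_\mu\hat\varrho_q(a;t)]
=-\int_0^tdt'\int da\,\Sp[\dot{\hat b}_\mu\hat I(a;t,t')]
\end{equation}
and the generalized Fokker-Planck equation
\begin{equation}
\label{fp}
\frac{\partial f(a;t)}{\partial t}+\partial_j\Sp[{\cal J}_j\hat\varrho_q(a;t)]
=\partial_j\int_0^tdt'\,\Sp[{\cal J}_j\hat I(a;t,t')].
\end{equation}
These equations are closed in $b$ and $f$ and contain no inverse kernel. For
other initial data they remain exact if the last term of (\ref{nso}) is kept.
Conversely, for any solution of (\ref{kin}), (\ref{fp}) with consistent initial
data, the right-hand side of (\ref{nso}) solves (\ref{liou}), as
differentiation shows. The solution is therefore unique.

With the first rule for $\gamma$ one has ${\cal P}\Delta=0$. Zubarev's source
$-\varepsilon\Delta$ can then be added to (\ref{liou}). It only inserts the
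factor $e^{\varepsilon(t'-t)}$ into the time integrals.

Let us display the structure of these equations in the form (\ref{gw}). The
drift in (\ref{kin}) is $\int da\,f\langle\dot{\hat b}_\mu\rangle_a$, where
$\langle\hat X\rangle_a=\Sp[\hat X\hat\varrho_L(a)]$. From (\ref{flux}) and
cyclicity of the trace,
\[
\Sp[{\cal J}_j(x)\hat X]=\Sp\left[\hat X\,
\frac{\sin({\rm ad}/2)}{{\rm ad}/2}\,\dot{\hat a}_j\right],
\qquad {\rm ad}=[x\hat a,\,\cdot\,].
\]
Hence the reversible flux in (\ref{fp}) is
\begin{equation}
\label{moyal}
v_j(a)f+\frac1{24}\partial_l\partial_m
\Big(\big\langle[\hat a_l,[\hat a_m,\dot{\hat a}_j]]\big\rangle_af\Big)+\ldots,
\qquad v_j(a)=\langle\dot{\hat a}_j\rangle_a .
\end{equation}
The velocity $v_j$ depends on one set of collective variables, as in the
classical theory. The dissipative terms are driven by
\[
{\cal L}(g\hat w)=g\,{\cal L}\hat w+[{\cal L},g]\hat w .
\]
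Here ${\cal L}\hat w$ is the function (\ref{lift}) built on
$-\gamma_\mu\int_0^1d\tau\,\hat\varrho_0^\tau\dot{\hat b}_\mu\hat\varrho_0^{1-\tau}$.
The commutator vanishes for constant $g$, so it is a linear functional of
$\partial_jg$. Equations (\ref{kin}), (\ref{fp}) thus contain the kinetic,
hydrodynamic and two mixed memory terms of \cite{HT1}. The hydrodynamic force
$\partial_j\ln\int da'\,W_{-1}(a,a')f(a')$ of that work is replaced by the
explicit force $\partial_j\ln(f/W)$.

\section{Accuracy of the closed equations and calculation of their
coefficients}

If the initial state is $\hat\varrho_0$, then $f=W$ and
$\hat\varrho_q=\hat w$, so that $\Delta(0)=0$. In this case \emph{equations
(\ref{kin}), (\ref{fp}) are exact for all $t$, $V$ and $M$}. For $f\ne W$, the
function $g\hat w$ need not be of the form (\ref{lift}). We must then compare
the solution of the closed equations with the physical evolution of
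$\int da\,g\hat w$. This requires an estimate of
${\cal S}(x){\cal S}(y)-{\cal S}(x+y)$ on the kinetic operator.

Introduce the anti-Hermitian operators $X=ix\hat a/2$, $Y=iy\hat a/2$ and
$Z=\frac12[X,Y]$, and put
\[
\alpha=\|[X,[X,Y]]\|+\|[Y,[X,Y]]\| .
\]
The unitary operator $U(s)=e^{-s(X+Y)}e^{sX}e^{sY}$ satisfies $U'=A(s)U$ with
\[
A(s)=e^{-s(X+Y)}\big(e^{sX}Ye^{-sX}-Y\big)e^{s(X+Y)} .
\]
Taylor's formula gives $\|A(s)-2sZ\|\le\frac32s^2\alpha$. Comparison with the
unitary $e^{s^2Z}$, whose generator is $2sZ$, yields the standard estimate
\cite{Strang}
\[
\|e^Xe^Y-e^{X+Y}e^Z\|\le\alpha/2,\qquad
\|e^Ye^X-e^{-Z}e^{X+Y}\|\le\alpha/2 .
\]
The second inequality follows from the first by changing the signs of $X$ and
$Y$ and taking the adjoint. In the trace norm, therefore,
\begin{equation}
\label{step1}
\|{\cal S}(x){\cal S}(y)\hat\varrho_0-{\cal S}(x+y)\hat\varrho_0\|_1
\le\alpha+\|e^Z\hat\varrho_0e^{-Z}-\hat\varrho_0\|_1 .
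\end{equation}
The commutator $Z$ is not small, but it enters only through a unitary
rotation of $\hat\varrho_0$. We use Pinsker's inequality
$\|\rho-\rho'\|_1^2\le2\,\Sp\rho(\ln\rho-\ln\rho')$ for statistical operators
\cite{HOT}. Since $\langle[\hat K,Z]\rangle=0$, it gives
\begin{equation}
\label{step2}
\|e^Z\hat\varrho_0e^{-Z}-\hat\varrho_0\|_1^2
\le2\langle e^{-Z}\hat Ke^Z-\hat K\rangle\le\|[Z,[Z,\hat K]]\| .
\end{equation}

We now use locality. Below, $c$ denotes constants that depend only on the
ranges and norms of the local operators and on the dimension. Write $x\hat a$
as a sum over sites ${\bf r}$ of local terms with norms $h_x({\bf r})$.
Parseval's identity and the Schwarz inequality give
\[
\sum_{\bf r}h_x({\bf r})^2\le cx^2,\qquad
\max_{\bf r}h_x({\bf r})\le c\,(M/V)^{1/2}|x| .
\]
Only terms within a bounded distance of one another contribute to a double
commutator. Estimating one factor by its maximum and the other two by the
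Schwarz inequality, we get
\[
\alpha\le c\,(M/V)^{1/2}|x||y|(|x|+|y|).
\]
In the same way, $Z$ is a sum of local terms whose norms $z({\bf r})$ satisfy
$\sum_{\bf r}z({\bf r})^2\le c\,(M/V)x^2y^2$.

Write $\hat K=\Phi+\sum_{{\bf r},{\bf r}'}\hat k({\bf r},{\bf r}')$, where each
term acts within a fixed distance of ${\bf r}$ or ${\bf r}'$, and let
\[
\Gamma=\max_{\bf r}\sum_{{\bf r}'}
\big(\|\hat k({\bf r},{\bf r}')\|+\|\hat k({\bf r}',{\bf r})\|\big).
\]
Let $\bar z({\bf r})$ be the sum of $z$ over a sufficiently large fixed
neighbourhood of ${\bf r}$. Then
$\|[Z,[Z,\hat k({\bf r},{\bf r}')]]\|\le
4\|\hat k({\bf r},{\bf r}')\|[\bar z({\bf r})+\bar z({\bf r}')]^2$, and summation
gives $\|[Z,[Z,\hat K]]\|\le c\,\Gamma\,(M/V)x^2y^2$. Together with
(\ref{step1}) and (\ref{step2}), this proves
\begin{equation}
\label{key}
\|{\cal S}(x){\cal S}(y)\hat\varrho_0-{\cal S}(x+y)\hat\varrho_0\|_1\le
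d(x,y)\equiv c\sqrt{\frac MV}\,|x||y|\big(|x|+|y|+\sqrt\Gamma\big).
\end{equation}
Taking the trace shows that the new structure function is local up to
$d(x,y)$ at finite volume. No assumption on correlations has been made. In
equilibrium $\Gamma$ is proportional to the inverse temperature, so
(\ref{key}) holds at the transition point and in the superfluid phase.
For a cutoff $|{\bf k}|\le k_0$ in three dimensions and a large volume, the
small parameter is of order $k_0^{3/2}$ in lattice units.

The same counting shows that the terms following $v_jf$ in (\ref{moyal}) are
small. The operator $\sin({\rm ad}/2)/({\rm ad}/2)-1$ applied to
$\dot{\hat a}_j$ has norm at most
$\frac1{24}\|{\rm ad}^2\dot{\hat a}_j\|\le cx^2V^{-1/2}$.

Now let $g(a)=\int\lambda(dy)\,e^{iya}$ be a real function, where $\lambda$ is
a finite complex measure with a finite second moment and $\int da\,gW=1$. Let
$b,f$ solve (\ref{kin}), (\ref{fp}) starting from the operator (\ref{newq})
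with $f=gW$. Let $b^{\rm ex},f^{\rm ex}$ be the averages for the exact
Liouville evolution of $\int da\,g\hat w$. The Fourier transforms of
$g\hat w$ and of the function (\ref{lift}) built on $\int da\,g\hat w$ are,
respectively,
\[
\int\lambda(dy)\,e^{-\sigma^2(x+y)^2/2}{\cal S}(x+y)\hat\varrho_0,\qquad
\int\lambda(dy)\,e^{-\sigma^2(x^2+y^2)/2}{\cal S}(x){\cal S}(y)\hat\varrho_0 .
\]
They coincide at $x=0$. For general $x$ the Gaussian factors differ by at most
$\sigma^2|x||y|$, and the operators are compared by (\ref{key}).

The regularization in (\ref{newq}) contributes
\[
\epsilon_\eta=\int da\,\|\hat\varrho_q-g\hat w\|_1
=\int da\,|g-1|\frac{\eta^2}{W^2+\eta^2}\|W\hat\varrho_0-\hat w\|_1 .
\]
The function $W$ is real analytic and not identically zero, so its zeros have
measure zero. By dominated convergence, $\epsilon_\eta\to0$ as $\eta\to0$ for
any given system.

Finally, at each $x$ the evolution (\ref{liou}) is
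${\cal S}(x)e^{-iLt}{\cal S}(-x)$. It multiplies on the left and on the right
by unitary operators and so preserves the trace norm. The initial discrepancy
cannot grow. We conclude that, for all $t$,
\begin{eqnarray}
\label{main}
|\tilde f(x;t)-\tilde f^{\rm ex}(x;t)|&\le&
\int|\lambda|(dy)\left[d(x,y)+\sigma^2|x||y|\right]+\epsilon_\eta,\\
|b_\mu(t)-b^{\rm ex}_\mu(t)|&\le&\|\hat b_\mu\|\,\epsilon_\eta .
\nonumber
\end{eqnarray}
Since $\sigma$ and $\eta$ are arbitrary, \emph{the closed equations reproduce
the Wigner function to any accuracy, and the characteristic function of the
hydrodynamic modes with an error of order $(M/V)^{1/2}$, uniformly in time}.
If the physical initial state differs from $\int da\,g\hat w$ in trace norm,
that difference is added to $\epsilon_\eta$.

We turn to the coefficients. Fix $M$, set $\sigma=\eta=0$, and again understand
the formulas as identities for moments. Centre the $\hat a_j$ and normalize them
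by $\langle\hat a_i\circ\hat a_j\rangle=\delta_{ij}$, assuming that their
covariance stays nondegenerate as $V\to\infty$. Define symmetric cumulants by
\[
\ln\Sp{\cal S}(x)\hat\varrho_0=\sum_{m\ge2}\frac{i^m}{m!}\kappa_m\cdot x^{\otimes m},
\qquad
\frac{\Sp[\hat X{\cal S}(x)\hat\varrho_0]}{\Sp{\cal S}(x)\hat\varrho_0}
=\sum_{m\ge0}\frac{i^m}{m!}\kappa^X_m\cdot x^{\otimes m}.
\]
Here $\hat X$ is $\dot{\hat a}_l$, or the time derivative of a Wigner component
averaged over momentum with a bounded continuous weight and normalized by
$V^{-1/2}$. For the continuum system (\ref{ham}) in a state (\ref{hom}), the
graph estimate of Sec.~II applies to both. It gives
$\kappa_m=O(V^{1-m/2})$ and $\kappa_m^X=O(V^{(1-m)/2})$. Since
$ix_j$ corresponds to $-\partial_j$,
\begin{equation}
\label{all}
W=\exp\Big[\sum_{m\ge3}\frac{(-1)^m}{m!}\kappa_m\cdot\partial^{\otimes m}\Big]W_G,
\qquad
W\langle\hat X\rangle_a=\sum_{m\ge0}\frac{(-1)^m}{m!}\kappa^X_m\cdot\partial^{\otimes m}W .
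\end{equation}
Each order in $V^{-1/2}$ contains finitely many terms. Thus the cumulant method
of the classical theory \cite{YHT} applies to all orders, with nothing to
invert. To first order,
$-\partial_j\ln W=a_j-\frac12\kappa_{jlm}(a_la_m-\delta_{lm})$, and
\begin{equation}
\label{cond}
\langle\hat X\rangle_a=\langle\hat X\rangle+\kappa^X_ja_j
+\tfrac12\big(\kappa^X_{jl}-\kappa^X_m\kappa_{mjl}\big)(a_ja_l-\delta_{jl})
+O(V^{-1}).
\end{equation}
With $\delta\hat X=\hat X-\langle\hat X\rangle$, the coefficients are
$\kappa_j^X=\langle\hat a_j\circ\delta\hat X\rangle$ and the symmetric part
$\kappa^X_{jl}$ of $\langle\hat a_j\circ(\hat a_l\circ\delta\hat X)\rangle$.
For $\hat X=\dot{\hat a}_l$, formula (\ref{cond}) gives the nonlinear
hydrodynamic velocity. For a kinetic flow it gives the term by which excess
hydrodynamic fluctuations drive the Wigner function.

The symmetric ordering also leads to a Fokker-Planck equation of second order
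in the thermodynamic limit. Return to the lattice, and suppose that the
\emph{initial} kinetic state clusters:
\[
|\langle\hat A\hat B\rangle-\langle\hat A\rangle\langle\hat B\rangle|
\le c\,\|\hat A\|\|\hat B\|\,N_AN_B\,e^{-D/\xi}.
\]
Here the supports of $\hat A$ and $\hat B$ contain $N_A$ and $N_B$ sites and
are a distance $D$ apart, and $c,\xi$ do not depend on $V$. By the Lieb-Robinson
bound \cite{LR}, a density evolved for a fixed time is within
$O(e^{-\ell/\xi'})$ in norm of an operator supported in a ball of radius
$\ell$. Any $m$ points of diameter $D$ split into two groups at least $D/m$
apart. Take $\ell=D/(3m)$. All ordered moments then factorize between the two
groups up to an exponentially small error, so the cumulant of the $m$ densities
decays exponentially in $D$. Summing over the points shows that the joint
cumulants of $\hat a$ and $\hat a(t)$ are $O(V^{1-m/2})$, as in \cite{GVV}.

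Measure $\hat a(t)$ and $a$ from $\langle\hat a(t)\rangle$, and put
$(C_t)_{ij}=\langle\hat a_i(t)\circ\hat a_j(t)\rangle$ and
$(R_t)_{ij}=\langle\hat a_i(t)\circ\hat a_j\rangle$. As in (\ref{local}), up to
$O(V^{-1/2})$ in each Taylor coefficient,
\[
\Sp[e^{ix\hat a(t)}{\cal S}(y)\hat\varrho_0]
=\exp\left[-\tfrac12xC_tx-xR_ty-\tfrac12y^2\right].
\]
The quadratic form in the exponent is minus one half of the variance of
$x\hat a(t)+y\hat a$. The right-hand side is therefore the characteristic
function of a true Gaussian probability distribution. For the initial operator
$\int da\,g\hat w$ with polynomial $g$, all moments of $f(a;t)$ consequently
agree, up to $O(V^{-1/2})$, with those of
\begin{equation}
\label{gauss}
\bar f(a;t)=\int da'\,P_t(a|a')\,g(a')W_G(a'),
\end{equation}
where $P_t$ is the normal law with mean $R_ta'$ and covariance
$C_t-R_tR_t^T\ge0$. Differentiating the Fourier transform of (\ref{gauss}), we
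find, wherever $R_t$ is invertible,
\begin{equation}
\label{second}
\frac{\partial\bar f}{\partial t}=-\partial_i\big(\Lambda_{ij}a_j\bar f\big)
+\tfrac12\big(\dot C_t-\Lambda C_t-C_t\Lambda^T\big)_{ij}\partial_i\partial_j\bar f,
\qquad \Lambda=\dot R_tR_t^{-1}.
\end{equation}
Equations of this type are known for linear Brownian motion \cite{AKG}. Here
(\ref{second}) holds for an interacting Bose system with a non-Gaussian initial
distribution. Since $P_t$ is a probability kernel, $\bar f$ stays nonnegative
if $g\ge0$. Let $W_t$ be the solution (\ref{gauss}) for $g=1$. Jensen's
inequality then shows that $\int da\,\bar f\ln(\bar f/W_t)$ never exceeds its
initial value.

\section{Conclusion}

Two orderings of the quasiequilibrium operator have been examined for the
joint description of kinetics and nonlinear hydrodynamic fluctuations.

For the Kubo ordering of \cite{HT1}, the structure function, its inverse and
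the velocities are given in the thermodynamic limit by
(\ref{Wm})--(\ref{vm}). Formula (\ref{defect}) shows that the nonlocality
is caused by the interaction and persists at zero wave vector. The splitting
into singular and regular parts assumed in \cite{HT1,HT2} therefore does not
hold in that limit.

For the symmetric ordering, the hydrodynamic self-consistency condition is
solved explicitly by (\ref{newq}). The resulting equations (\ref{kin}),
(\ref{fp}) contain no inverse kernel. They are exact for initial states of
Gibbs type and obey the uniform estimate (\ref{main}) for general
quasiequilibrium data. Their drift coefficients are given to all orders by
(\ref{all}).

The operator (\ref{newq}), like (\ref{oldq}), does not maximize the entropy,
and we have proved its positivity only for the class of $g$ stated in
Sec.~III. The finite-volume statements and (\ref{second}) are proved for the
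lattice system, while the results of Sec.~II and formulas (\ref{all}),
(\ref{cond}) hold in the continuum. The memory kernels have not been evaluated,
and their decay at long times remains an open problem.

\end{document}
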